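\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{On the bottom of the spectrum of the Bergman metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every dimension $n\geq 3$ the Bergman metric of a smoothly
bounded pseudoconvex domain can have bottom of spectrum zero. The examples are
complete Reinhardt domains, and in this class we prove that the bottom of the
spectrum is positive when $n=2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega \subset \mathbb{C}^{n}$ be a bounded domain and $K$ its Bergman
kernel on the diagonal. The Bergman metric
$g_{i\bar{j}}=\partial _{i}\partial _{\bar{j}}\log K$ has Laplacian
$\Delta =4g^{i\bar{j}}\partial _{i}\partial _{\bar{j}}$, and it is complete if
$\Omega $ is pseudoconvex with smooth boundary, see \cite{O}. For an open set
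$U\subset \Omega $ we put
\begin{equation*}
\lambda _{0}(U)=\inf_{0\neq f\in C_{c}^{\infty }(U)}
\frac{\int |\nabla f|^{2}\,dV}{\int f^{2}\,dV},
\end{equation*}
where gradient and volume always refer to the Bergman metric of $\Omega $. Thus
$\lambda _{0}(\Omega )$ is the bottom of the spectrum of $-\Delta $. It follows
from the work of Donnelly and Fefferman \cite{DF} that
\begin{equation}
\lambda _{0}(\Omega )>0  \label{gap}
\end{equation}
when $\Omega $ is strictly pseudoconvex. By Gromov \cite{G}, the same holds for
any K\"{a}hler hyperbolic metric, that is, a complete metric whose K\"{a}hler
form is the differential of a bounded $1$-form. In particular (\ref{gap}) holds
if $|\nabla \log K|$ is bounded. Donnelly \cite{D1,D2} verified this condition
for strictly pseudoconvex domains, pseudoconvex domains of finite type in
$\mathbb{C}^{2}$, locally convexifiable domains of finite type, and homogeneous
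domains. We refer to \cite{CC} for a recent survey of $\lambda _{0}$ on
K\"{a}hler manifolds.

On a general smoothly bounded pseudoconvex domain $|\nabla \log K|$ can be
unbounded, see \cite{D2}, and also \cite{M,H} for a weaker condition on this
gradient. However, such examples concern one particular primitive of the
K\"{a}hler form and do not decide (\ref{gap}). Moreover, each of these domains
does carry some K\"{a}hler hyperbolic metric, by \cite{DFo} and \cite{D1}. To
our knowledge, it has remained open whether (\ref{gap}) holds on every smoothly
bounded pseudoconvex domain. In this note we show that it does not, and we find
how fast the Dirichlet eigenvalues of an exhaustion can tend to zero. Denote by
$\Omega _{\varepsilon }$ the set of points of $\Omega $ whose Euclidean distance
to $\partial \Omega $ is greater than $\varepsilon $.

\begin{theorem}
For every $n\geq 3$ there is a bounded pseudoconvex complete Reinhardt domain
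$\Omega \subset \mathbb{C}^{n}$ with $C^{\infty }$ boundary, strictly
pseudoconvex outside one circle, such that
\begin{equation*}
\lambda _{0}(\Omega )=0.
\end{equation*}
Given any function $\sigma $ with $\sigma (\varepsilon )\rightarrow \infty $ as
$\varepsilon \rightarrow 0$, the domain can be chosen so that
\begin{equation}
\lambda _{0}(\Omega _{\varepsilon })\leq
\frac{\sigma (\varepsilon )}{\log (1/\varepsilon )}  \label{rate}
\end{equation}
along a sequence $\varepsilon \rightarrow 0$.
\end{theorem}

The rate (\ref{rate}) is sharp, because on every bounded domain
$\lambda _{0}(\Omega _{\varepsilon })\log (1/\varepsilon )$ stays away from zero
as $\varepsilon \rightarrow 0$. This is checked at the end of the paper. Among
complete Reinhardt domains the dimension is sharp as well, even if no regularity
of the boundary is required.

\begin{theorem}
If $\Omega \subset \mathbb{C}^{2}$ is a bounded pseudoconvex complete Reinhardt
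domain, then $\lambda _{0}(\Omega )>0$.
\end{theorem}

Theorem 1 rules out all bounded primitives at once, and also the linear
isoperimetric inequality, see Corollary 1. The reason behind it is that
$\Omega $ contains regions where the Bergman metric behaves like that of a
compact manifold. Related phenomena are known on unbounded Reinhardt domains,
whose Bergman space may be finite dimensional \cite{W} and whose Bergman metric
may be the Fubini-Study metric \cite{HL,HK}. On a bounded domain all monomials
are square integrable, so we have to arrange instead that a chosen set of them
dominates the kernel. Our domains are of infinite type. We do not settle
(\ref{gap}) for general domains of finite type when $n\geq 3$, nor for general
smooth pseudoconvex domains in $\mathbb{C}^{2}$.

\section{Proof of the results}

We use two standard facts about a bounded complete Reinhardt domain. The
monomials form an orthogonal basis of its Bergman space, and if it is
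pseudoconvex then it is logarithmically convex.

\begin{proof}[Proof of Theorem 1]
In logarithmic coordinates the Bergman metric is the Hessian of a convex
function. We will construct $\Omega $ so that, on a sequence of large balls,
this function is close to the support function of a polytope with nonempty
interior. Alexandrov's gradient map then turns this into an eigenvalue
estimate, so no bounds for the derivatives of $K$ are needed.

Put $m=n-1\geq 2$ and write points as
$(z,w)\in \mathbb{C}^{m}\times \mathbb{C}$. Let $e_{1},\dots ,e_{m}$ be the
standard basis of $\mathbb{R}^{m}$, let $\mathbf{1}=e_{1}+\dots +e_{m}$ and
$\mathbb{N}=\{1,2,\dots \}$. For $v\in \mathbb{N}^{m}$ we write
$|v|=v_{1}+\dots +v_{m}$. Consider the sets
\begin{align*}
V&=\{\mathbf{1},\ \mathbf{1}+e_{2},\ \dots ,\ \mathbf{1}+e_{m},\
2\cdot \mathbf{1}+e_{2}\}, \\
P&=\{\pm (2e_{1}-e_{2}),\ \pm (e_{2}-e_{1}),\ \dots ,\ \pm (e_{m}-e_{1})\}.
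\end{align*}
The $n$ points of $V$ are affinely independent and satisfy $|v|\leq a:=2m+1$.
Since $P$ spans $\mathbb{R}^{m}$, the function
$N(v)=\max_{p\in P}\langle v,p\rangle $ is a norm. It takes integer values on
$\mathbb{Z}^{m}$, and one checks directly that
\begin{equation}
N=1\ \text{ on }V,\qquad N\geq 1\ \text{ on }\mathbb{N}^{m}.  \label{N}
\end{equation}
This is where $n\geq 3$ is used: a norm on $\mathbb{R}$ attains its minimum over
$\mathbb{N}$ at one point only.

Fix a smooth convex nondecreasing function $\chi $ with $\chi (s)=0$ for
$s\leq -1$ and $\chi (s)=s$ for $s\geq 1$. Then
$s_{+}\leq \chi (s)\leq s_{+}+1$. For $L\geq 1$ define
\begin{equation*}
F_{L}(z)=\sum_{v\in V}e^{3|v|L}|z^{v}|^{2},\qquad
\Psi _{L}=\chi (\log F_{L})+\chi (\log F_{L}-L).
\end{equation*}
The function $\Psi _{L}$ is smooth, nonnegative and plurisubharmonic on
$\mathbb{C}^{m}$. It is a nondecreasing function of each $|z_{i}|$, and it
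vanishes near the origin. The function $s\mapsto \chi (\log s)$ grows at most
linearly and has bounded derivatives of every positive order. Hence on each
Euclidean ball $B$,
\begin{equation}
\Vert \Psi _{L}\Vert _{C^{j}(B)}\leq C(n,j,B)\,e^{3a(j+1)L}.  \label{Cj}
\end{equation}
On the unit polydisc we also have $\Psi _{L}\leq C(n)L$.

Let $\theta (s)=se^{-1/s}$ for $s>0$ and $\theta (0)=0$. Notice that $\theta $
vanishes to infinite order at $0$, that $\theta ^{\prime }$ and
$\theta ^{\prime \prime }$ are positive for $s>0$, and that $\theta (2)>1$. We
choose numbers $L_{k}\geq k$ inductively, and set
\begin{equation*}
T_{k}=e^{kL_{k}},\qquad
U_{k}=\{z:|z_{i}|^{2}\leq e^{-L_{k}}\text{ for all }i\}.
\end{equation*}
Once $L_{1},\dots ,L_{k-1}$ are fixed, every sufficiently large $L_{k}$ has the
following properties:
\begin{enumerate}
\item[(i)] $\Psi _{L_{j}}=0$ on $U_{k}$ for all $j<k$;
\item[(ii)] $\theta (|z|^{2})\leq 1/(2T_{k})$ on $U_{k}$;
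\item[(iii)] $\Psi _{L_{k}}/T_{k}\leq 2^{-k}/T_{j}$ on the unit polydisc for all
$j<k$;
\item[(iv)] $\sigma (T_{k}^{-2})\geq k^{2}$.
\end{enumerate}
Our domain is $\Omega =\{\rho <0\}$, where
\begin{equation*}
\rho (z,w)=|w|^{2}+\psi (z)-1,\qquad
\psi (z)=\theta (|z|^{2})+\sum_{k\geq 1}\frac{\Psi _{L_{k}}(z)}{T_{k}}.
\end{equation*}
By (\ref{Cj}) the series converges in $C^{j}$ on compact sets for every $j$. So
$\rho $ is smooth and plurisubharmonic, and it is strictly plurisubharmonic
where $z\neq 0$. Its radial derivative is positive away from the origin, and
$\rho (0)=-1$. Therefore $\Omega $ is a pseudoconvex complete Reinhardt domain
with smooth boundary, strictly pseudoconvex outside the circle
$\{z=0,\ |w|=1\}$. It is bounded, since $|z|^{2}<2$ and $|w|<1$ on $\Omega $.

From now on $k$ is large, and we write $L=L_{k}$, $T=T_{k}$. Observe that
$L\rightarrow \infty $ and $L^{2}/T\rightarrow 0$ as $k\rightarrow \infty $. The
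positive constants $c$ and $C$ will depend only on $n$. From (i)--(iii) we get
\begin{equation}
T\psi \geq \Psi _{L}\ \text{ on }\mathbb{C}^{m},\qquad
T\psi \leq \Psi _{L}+1\ \text{ on }U_{k}.  \label{psi}
\end{equation}
We will prove that
\begin{equation}
\lambda _{0}(\Omega _{T^{-2}})\leq \frac{C}{L}.  \label{*}
\end{equation}
This gives $\lambda _{0}(\Omega )=0$. It also gives (\ref{rate}), because for
$\varepsilon =T^{-2}$ the right hand side of (\ref{*}) is
$2Ck/\log (1/\varepsilon )$, and $2Ck\leq \sigma (\varepsilon )$ for large $k$
by (iv).

Set $b=2\log n+3$ and $\kappa =1-(L+b)/T$. Away from the coordinate hyperplanes
introduce $\zeta =(\xi ,\eta )\in \mathbb{R}^{m}\times \mathbb{R}$ by
\begin{equation*}
|z_{i}|^{2}=e^{\xi _{i}-3L},\qquad |w|^{2}=\kappa \,e^{(\eta -1)/T}.
\end{equation*}
Then $F_{L}=\sum_{v\in V}e^{\langle v,\xi \rangle }$. Expanding $K$ in the
monomials $z^{v-\mathbf{1}}w^{l-1}$ and integrating first in $w$, we find
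\begin{equation}
\Phi (\zeta ):=\pi ^{n}|z_{1}\cdots z_{m}w|^{2}K
=\sum_{v\in \mathbb{N}^{m}}\sum_{l\in \mathbb{N}}
\frac{e^{\langle v,\xi \rangle }|w|^{2l}}{J(v,l)},  \label{Phi}
\end{equation}
where
\begin{equation*}
J(v,l)=\frac{1}{l}\int_{\mathbb{R}^{m}}e^{\langle v,\xi \rangle }
(1-\psi )_{+}^{l}\,d\xi .
\end{equation*}

We first bound $\Phi $ from above. Suppose that $q\in \mathbb{R}^{m}$ and
$s\in [0,1]$ satisfy $q_{i}\leq 2$ for all $i$ and $\langle v,q\rangle \leq s$
for all $v\in V$. If $\xi _{i}\leq Lq_{i}$ for all $i$, then $z\in U_{k}$ and
$\log F_{L}\leq sL+\log n$. So (\ref{psi}) gives
\begin{equation}
T\psi \leq sL+b.  \label{disc}
\end{equation}
Integrating over this set of $\xi $ only, we obtain for all
$v\in \mathbb{N}^{m}$ and $l\in \mathbb{N}$
\begin{equation}
J(v,l)\geq \frac{e^{L\langle v,q\rangle }}{l\,v_{1}\cdots v_{m}}
\left( 1-\frac{sL+b}{T}\right) ^{l}.  \label{Jlow}
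\end{equation}
By (\ref{N}) we may take $s=1$ and any $q\in P$. Choose for each $v$ a $q\in P$
with $\langle v,q\rangle =N(v)$. Since $\sum_{l}le^{-l/T}\leq T^{2}$ and
$LN(v)\geq L+N(v)-1$, it follows that
\begin{equation}
\Phi (0)\leq T^{2}\sum_{v\in \mathbb{N}^{m}}v_{1}\cdots v_{m}\,e^{-LN(v)}
\leq CT^{2}e^{-L}.  \label{center}
\end{equation}

Next, let $r=1/(4a)$ and take $q=2r\mathbf{1}$, $s=1/2$. If $|\zeta |\leq rL$
and $k$ is large, then
\begin{equation*}
|w|^{2}\leq e^{-5L/(6T)},\qquad
1-\psi \geq 1-\frac{L/2+b}{T}\geq e^{-2L/(3T)},
\end{equation*}
where we used (\ref{disc}). In particular these points belong to $\Omega $, and
\begin{equation}
\rho \leq -\frac{1}{T}\qquad \text{for }|\zeta |\leq rL.  \label{inside}
\end{equation}
Moreover $\xi _{i}-Lq_{i}\leq -rL$, so (\ref{Jlow}) implies
\begin{equation}
\Phi (\zeta )\leq \sum_{v\in \mathbb{N}^{m}}v_{1}\cdots v_{m}\,e^{-rL|v|}
\sum_{l\in \mathbb{N}}le^{-lL/(6T)}\leq CT^{2}
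\qquad \text{for }|\zeta |\leq rL.  \label{upper}
\end{equation}

For the lower bound we keep only the terms of (\ref{Phi}) with $v\in V$ and
$\tau :=l/T\in [1/2,1]$. Because $\tau \geq 1-\tau \geq 0$, we have
\begin{equation*}
\tau \Psi _{L}\geq \tau \log F_{L}+(1-\tau )(\log F_{L}-L)
\geq \langle v,\xi \rangle -(1-\tau )L.
\end{equation*}
Together with (\ref{psi}) this shows
\begin{equation*}
e^{\langle v,\xi \rangle }(1-\psi )_{+}^{l}
\leq e^{\langle v,\xi \rangle -\tau \Psi _{L}}
\leq \min \left\{ e^{(1-\tau )L},\,e^{\langle v,\xi \rangle }\right\} .
\end{equation*}
The left hand side vanishes unless $\xi _{i}\leq 4L$ for all $i$. We use the
first bound on the cube $[-5aL,4L]^{m}$. On the rest of the support some
$\xi _{i}$ is less than $-5aL$, and by the second bound the integral there is at
most $me^{-5aL+4aL}\leq m$. Hence
\begin{equation*}
J(v,l)\leq CT^{-1}L^{m}e^{(1-\tau )L}.
\end{equation*}
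Since $L^{2}/T\rightarrow 0$, we also have
$|w|^{2l}\geq c\,e^{\tau \eta -\tau L}$. Consequently
\begin{equation*}
\frac{e^{\langle v,\xi \rangle }|w|^{2l}}{J(v,l)}
\geq c\,TL^{-m}e^{-L}\,e^{\langle v,\xi \rangle +\tau \eta }.
\end{equation*}
Sum this over $5T/6\leq l\leq T$ when $\eta \geq 0$, and over
$T/2\leq l\leq 2T/3$ when $\eta \leq 0$. Each range contains at least $T/7$
integers, so
\begin{equation}
\Phi (\zeta )\geq c\,T^{2}L^{-m}e^{-L}e^{h(\zeta )},\qquad
h(\zeta )=\max_{v\in V}\langle v,\xi \rangle
+\max \left\{ \tfrac{2}{3}\eta ,\tfrac{5}{6}\eta \right\} .  \label{lower}
\end{equation}
Here $h$ is the support function of the polytope
$\Pi =\mathrm{conv}(V)\times [2/3,5/6]$, which has nonempty interior in
$\mathbb{R}^{n}$.

Let now $u=\log \Phi -2\log T+L$, and denote by $B_{s}$ the ball
$\{|\zeta |<s\}$. The estimates (\ref{center}), (\ref{upper}) and (\ref{lower})
say that
\begin{equation}
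u(0)\leq C,\qquad h-C\log L\leq u\leq L+C\ \text{ on }B_{rL}.  \label{u}
\end{equation}
Put $z_{n}=w$ and $x_{i}=\log |z_{i}|^{2}$. As $u-\log K$ is an affine function
of $x$, the Bergman metric in the holomorphic coordinates $\log z_{i}$ is the
matrix $(\partial ^{2}u/\partial x_{i}\partial x_{j})$. In particular
$D^{2}u>0$. For a compactly supported function $f$ of $x$ we get
\begin{equation}
\frac{\int |\nabla f|^{2}\,dV}{\int f^{2}\,dV}
=\frac{4\int \langle (D^{2}u)^{-1}Df,Df\rangle \det D^{2}u}
{\int f^{2}\det D^{2}u},  \label{Ray}
\end{equation}
the integrals on the right being with respect to Lebesgue measure. The right
hand side is unchanged by affine changes of variables, so we will compute it in
the variables $\zeta $.

Fix a ball in $\Pi $, with center $p_{0}$ and radius $2c_{0}$. If
$|p-p_{0}|<c_{0}$, then $h(\zeta )\geq \langle p,\zeta \rangle +c_{0}|\zeta |$.
By (\ref{u}), on $\partial B_{rL/4}$ we have for large $k$
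\begin{equation*}
u(\zeta )-\langle p,\zeta \rangle \geq \frac{c_{0}rL}{4}-C\log L>u(0).
\end{equation*}
Thus $u-\langle p,\cdot \rangle $ has a minimum in $B_{rL/4}$, and
$p\in Du(B_{rL/4})$. This proves
\begin{equation}
\int_{B_{rL/4}}\det D^{2}u\geq c.  \label{mass}
\end{equation}
On the other hand, (\ref{u}) gives $|u|\leq CL$ on $B_{rL}$, so by convexity
$|Du|\leq C$ on $B_{rL/2}$. The map $\zeta \mapsto Du(\zeta )+\zeta /L$ is
injective, being the gradient of a strictly convex function, and it sends
$B_{rL/2}$ into a ball of radius $C$. For a positive definite matrix $A$ and
$t>0$ one has $\det (A+tI)\geq t\,\mathrm{tr}(A^{-1})\det A$. It follows that
\begin{equation}
\int_{B_{rL/2}}\mathrm{tr}\left( (D^{2}u)^{-1}\right) \det D^{2}u
\leq L\int_{B_{rL/2}}\det \left( D^{2}u+\frac{I}{L}\right) \leq CL.
\label{energy}
\end{equation}

Take a cut-off $f\in C_{c}^{\infty }(B_{rL/2})$ with $f=1$ on $B_{rL/4}$ and
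$|Df|\leq C/L$. By (\ref{mass}) and (\ref{energy}) the quotient (\ref{Ray}) is
at most $C/L$. Finally, $\rho $ is Lipschitz on bounded sets, so (\ref{inside})
shows that $f$, as a function on $\Omega $, has compact support in
$\Omega _{T^{-2}}$ for large $k$. This establishes (\ref{*}), and with it
Theorem 1.
\end{proof}

For the positive results we need Barta's inequality. If $\varphi >0$ is smooth
near the support of $f\in C_{c}^{\infty }(\Omega )$, then
\begin{equation}
\int \frac{-\Delta \varphi }{\varphi }f^{2}\,dV\leq \int |\nabla f|^{2}\,dV.
\label{Barta}
\end{equation}
Indeed, the left hand side equals
$\int (2f\langle \nabla f,\nabla \log \varphi \rangle
-f^{2}|\nabla \log \varphi |^{2})\,dV$.

\begin{proof}[Proof of Theorem 2]
After a dilation, $\Omega $ lies in the unit bidisc. Fix $r_{0}>0$ such that the
closed bidisc of radius $r_{0}$ is contained in $\Omega $. Let $R(w)$ be the
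radius of the disc $\{z:(z,w)\in \Omega \}$. By pseudoconvexity $-\log R$ is
subharmonic, and being radial and finite it is continuous. Hence
\begin{equation*}
t=\frac{|z|^{2}}{R(w)^{2}}
\end{equation*}
is a continuous plurisubharmonic function on $\Omega $ with $0\leq t<1$. We
claim that
\begin{equation}
g_{z\bar{z}}\leq \frac{128}{r_{0}^{4}R^{2}(1-t)^{2}}
\qquad \text{where }|w|\geq r_{0}.  \label{slice}
\end{equation}

The set $D=\{(x,y)\in \mathbb{R}^{2}:(e^{x/2},e^{y/2})\in \Omega \}$ is open and
convex, and $x,y<0$ on $D$. Fix $w$ with $|w|\geq r_{0}$ in the projection of
$\Omega $. Put $x_{0}=\log R(w)^{2}$ and $y_{0}=\log |w|^{2}$, so that
$(x_{0},y_{0})\in \overline{D}$. For real $j,l>0$ define
\begin{equation*}
G(j,l)=\left( \int_{D}e^{j(x-x_{0})+l(y-y_{0})}\,dx\,dy\right) ^{-1}.
\end{equation*}
The expansion in monomials reads
\begin{equation*}
K(z,w)=\frac{S(t)}{\pi ^{2}R^{2}|w|^{2}},\qquad
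S(t)=\sum_{j\in \mathbb{N}}A_{j}t^{j-1},\qquad
A_{j}=\sum_{l\in \mathbb{N}}G(j,l).
\end{equation*}

For $\mu \geq 1$, the dilation of $D$ by the factor $\mu $ about
$(x_{0},y_{0})$ contains $D$, by convexity. A change of variables then gives
$G(\mu j,\mu l)\leq \mu ^{2}G(j,l)$, and therefore
\begin{equation*}
\int_{0}^{\infty }G(\mu j,l)\,dl\leq \mu ^{3}\int_{0}^{\infty }G(j,l)\,dl.
\end{equation*}
Since $y-y_{0}\leq -\log r_{0}^{2}$ on $D$, we also have
$G(j,l^{\prime })\geq r_{0}^{2}G(j,l)$ for $l\leq l^{\prime }\leq l+1$.
Comparing the $l$-th term of $A_{j}$ with the integrals over $[l-1,l]$ and
$[l,l+1]$, we see that
\begin{equation*}
r_{0}^{2}\int_{0}^{\infty }G(j,l)\,dl\leq A_{j}
\leq r_{0}^{-2}\int_{0}^{\infty }G(j,l)\,dl.
\end{equation*}
The last two displays imply the doubling property
\begin{equation}
A_{j}\leq 8r_{0}^{-4}A_{\lceil j/2\rceil }.  \label{doubling}
\end{equation}
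For $j\geq 2$ let $i=\lfloor j/2\rfloor $. Then
\begin{equation*}
(j-1)^{2}t^{i-1}\leq 4i^{2}t^{i-1}\leq 8\sum_{\nu =1}^{i}\nu t^{\nu -1}
\leq \frac{8}{(1-t)^{2}}.
\end{equation*}
Writing $t^{j-2}=t^{i-1}t^{\lceil j/2\rceil -1}$ and using (\ref{doubling}), we
find
\begin{equation*}
(tS^{\prime })^{\prime }=\sum_{j\geq 2}(j-1)^{2}A_{j}t^{j-2}
\leq \frac{64}{r_{0}^{4}(1-t)^{2}}\sum_{j\geq 2}
A_{\lceil j/2\rceil }t^{\lceil j/2\rceil -1}
\leq \frac{128\,S}{r_{0}^{4}(1-t)^{2}}.
\end{equation*}
As $R^{2}g_{z\bar{z}}=(tS^{\prime }/S)^{\prime }\leq (tS^{\prime })^{\prime }/S$,
this proves (\ref{slice}).

Now let $\varphi =\sqrt{1-t}$. It is positive and continuous on $\Omega $, and
$-\varphi $ is plurisubharmonic, being a convex increasing function of $t$. The
derivative $\varphi _{z\bar{z}}$ is continuous, and
\begin{equation*}
-\frac{\varphi _{z\bar{z}}}{\varphi }=\frac{2-t}{4R^{2}(1-t)^{2}}
\geq \frac{1}{4R^{2}(1-t)^{2}}.
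\end{equation*}
Given $f\in C_{c}^{\infty }(\Omega )$, let $\varphi ^{\epsilon }$ be the standard
mollification of $\varphi $ near the support of $f$. The complex Hessian of
$-\varphi ^{\epsilon }$ is nonnegative, so its trace with respect to $g$ is at
least its value on any unit vector. Thus
$-\Delta \varphi ^{\epsilon }\geq -4\varphi _{z\bar{z}}^{\epsilon }/g_{z\bar{z}}$.
Both $\varphi ^{\epsilon }\rightarrow \varphi $ and
$\varphi _{z\bar{z}}^{\epsilon }\rightarrow \varphi _{z\bar{z}}$ hold uniformly
on the support of $f$. Applying (\ref{Barta}) to $\varphi ^{\epsilon }$ and
letting $\epsilon \rightarrow 0$, we obtain
\begin{equation*}
\int Wf^{2}\,dV\leq \int |\nabla f|^{2}\,dV,\qquad
W=\frac{1}{R^{2}(1-t)^{2}g_{z\bar{z}}}.
\end{equation*}
The weight $W$ is positive and continuous on $\Omega $, and by (\ref{slice}) it
is at least $r_{0}^{4}/128$ where $|w|\geq r_{0}$. Exchanging $z$ and $w$ gives
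a second such weight $\widetilde{W}$, which is at least $r_{0}^{4}/128$ where
$|z|\geq r_{0}$. The remaining points lie in a compact subset of $\Omega $.
Hence
\begin{equation*}
\lambda _{0}(\Omega )\geq \frac{1}{2}\inf_{\Omega }(W+\widetilde{W})>0,
\end{equation*}
which proves Theorem 2.
\end{proof}

The vanishing of $\lambda _{0}$ is preserved when a metric is replaced by a
uniformly equivalent one, that is, one bounded above and below by positive
multiples of it. So Theorem 1 has the following consequence.

\begin{corollary}
Let $\Omega $ be a domain as in Theorem 1, with its Bergman metric $g$. Then
\begin{equation*}
\inf_{E}\frac{\mathrm{Area}(\partial E)}{\mathrm{Vol}(E)}=0,
\end{equation*}
where $E$ runs over the relatively compact smooth subdomains of $\Omega $.
Furthermore, no K\"{a}hler metric uniformly equivalent to $g$ is K\"{a}hler
hyperbolic.
\end{corollary}

The first assertion follows from Cheeger's inequality \cite{C}, by which
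$\lambda _{0}$ is at least one quarter of the square of this infimum. For the
second, suppose that $\omega =d\alpha $ is the K\"{a}hler form of such a metric
and that $\alpha $ is bounded. Stokes' theorem gives
$\int f^{2}\omega ^{n}=-2\int f\,df\wedge \alpha \wedge \omega ^{n-1}$ for
$f\in C_{c}^{\infty }(\Omega )$. By the Cauchy-Schwarz inequality the bottom of
the spectrum of $\omega $ is then positive, as in \cite{G}, and this contradicts
Theorem 1.

Let us finally take an arbitrary bounded domain $\Omega \subset \mathbb{C}^{n}$,
of Euclidean volume $|\Omega |$. Testing with the constant function and
comparing with inscribed balls, we have
$|\Omega |^{-1}\leq K<n!\,\pi ^{-n}\varepsilon ^{-2n}$ on
$\Omega _{\varepsilon }$. So the function
$\varphi =\log (n!\,\pi ^{-n}\varepsilon ^{-2n})-\log K$ is positive there, and
$-\Delta \varphi =4n$. By (\ref{Barta}),
\begin{equation*}
\lambda _{0}(\Omega _{\varepsilon })\geq
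\frac{4n}{2n\log (1/\varepsilon )+\log (n!\,\pi ^{-n}|\Omega |)}
\end{equation*}
whenever $\Omega _{\varepsilon }$ is nonempty. Therefore
$\liminf_{\varepsilon \rightarrow 0}\lambda _{0}(\Omega _{\varepsilon })
\log (1/\varepsilon )\geq 2$ on every bounded domain, and no faster rate than
the one in Theorem 1 is possible.

\end{document}
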